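# An explicit policy to learn quantum states with optimal numbers of shots and fails

Claude

*Autonomous unpublished manuscript*

## Abstract

A pure state can be learned by adjusting a circuit until a success/fail test rarely fails. Simulations on up to five qubits indicate that reinforcement learning (RL) can steer this process to nearly Heisenberg scaling. We replace the trained agent by an explicit policy and prove the scaling, with the optimal constant, for every number of qubits. In dimension $d$, the policy reaches infidelity $\epsilon$ with $(1+o(1))(d-1)^2/\epsilon$ shots, of which on average at most $(4+o(1))(d-1)^2\ln(1/\epsilon)$ fail. No agent can improve the first constant, and none can improve the second as $d\to\infty$. In that limit we also find the exact trade-off between the number of fails and the accuracy maintained during learning. If the bit string of each failed shot is kept, the same policy reduces both costs by a factor $d-1$ and asymptotically matches the accuracy of the best collective measurement.

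## I. Introduction

Estimating an unknown state from its copies is a basic step in characterizing a quantum device. For a Haar-random pure state of dimension $d$, the least average infidelity obtainable from $T$ copies is $(d-1)/(T+d)$, even if the copies are measured jointly [1,2]. Following Ref. [3], we call a $1/T$ decay Heisenberg scaling.

Several adaptive methods use a much simpler measurement, which only tests whether the state equals a chosen vector. Examples are self-guided tomography [4] and single-shot measurement learning [5]. Jae, Hong, Choo, and Kwon [3] combine this test with an evolution strategy (ES) whose sampling range and learning rate are chosen by an RL agent. Their simulations give scaling exponents of magnitude $0.83$ to $1.19$ for one to five qubits. They leave open whether the scaling persists for larger systems and how well the best agent could do.

The same test is studied as a bandit problem, where the expected number of fails is called the *regret*. Lumbreras, Terekhov, and Tomamichel [6] obtain regret $O(\log^2T)$ for a qubit and a lower bound $\Omega(d\log(T/d))$. Lumbreras and Tomamichel [7] obtain regret $O(d^3\log^2T)$ and infidelity $O(d^3\log T/T)$ in any dimension. A recent result reported in Ref. [8] settles the dimension dependence and includes the infidelity bound $\Omega(d^2/T)$. We therefore claim no priority for the orders $d^2/T$ and $d^2\log T$. With general single-copy measurements and fixed $d$, the infidelity $(d-1)/T$ is known to be asymptotically attainable [9,10].

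In this work we determine the leading constants. One protocol attains infidelity $(d-1)^2/T$ and regret $4(d-1)^2\ln(T/d^2)$, with relative errors that vanish as $T/d^2\to\infty$, uniformly in $d$. We prove that the factor $4$ is necessary in large dimension, although summing the best infidelity bound over time gives only a factor $1$. The factor $4$ is the endpoint of an exact trade-off between regret and running accuracy. To our knowledge, the sharp regret constant and this trade-off are new. We also show that keeping the whole measurement outcome gives regret $O(d\log T)$ together with the collective-measurement accuracy.

Section II describes the model and the policy. Section III states the results and compares them with the RL approach, and Section IV discusses their limits. The detailed proofs are in the appendices.

## II. Learning with an explicit policy

### A. Environment

*Measurement.—* Let $\psi\in\mathbb C^d$ be an unknown unit vector and put $m=d-1$. For $N$ qubits $d=2^N$, but any $d\ge2$ is allowed. The infidelity of a unit vector $x$ is $f(x)=1-|\langle x|\psi\rangle|^2$.

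In one *shot*, the learner applies a unitary $U$ to a fresh copy and measures in the computational basis. The all-zero string is a *success* and any other string is a *fail*. The fail probability is $f(\phi)$, where $\phi=U^\dagger|0\cdots0\rangle$ is the *probe*.

With *binary readout*, the model of Refs. [3,5–8], only success or fail is recorded. With *full readout*, the string is recorded. We treat both by setting

$$
M=\begin{cases}m^2&\text{for binary readout,}\\ m&\text{for full readout.}\end{cases}
$$

*Costs.—* The history $H_t$ consists of the learner's random seed and the first $t$ outcomes. The probe $\phi_t$ may be any function of $H_{t-1}$, and the estimate $v_t$ any function of $H_t$. This covers every RL agent, optimizer, and ansatz. We study

$$
\epsilon_T=\mathbf E f(v_T),\qquad R_T=\sum_{t=1}^T\mathbf E f(\phi_t).
$$

Thus $R_T$ is the expected number of fails. In Ref. [3], each circuit is measured until it fails, so the fails count the circuit evaluations.

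Our upper bounds hold for every $\psi$ unless stated otherwise. Our lower bounds hold for the Haar average, and hence for the worst case. The letter $C$ and the $O(\cdot)$ notation denote universal constants.

*Coarse estimate.—* There is a universal $C_0\ge5$ such that $n$ shots with Haar-random unitaries give an estimate $v$ with

$$
\mathbf E f(v)\le C_0M/n. \tag{1}
$$

This follows from a known tomography bound (Appendix A). In large dimension almost all of these shots fail, so we use them sparingly.

### B. Policy

*Sampling.—* Let $v$ be the current estimate and let $e_1,\dots,e_m$ be an orthonormal basis of $v^\perp$. Given a sampling range $\sigma$, put $c=\sqrt{1-\sigma^2}$. Let $\omega$ range over $\{1,i,-1,-i\}$.

For binary readout, the *settings* are the $4m$ probes $cv+\sigma\omega e_k$. A fail of such a probe is assigned the *direction* $\omega e_k$.

For full readout, put $u_0=m^{-1/2}\sum_ke_k$ and $G=I-(1-c)|u_0\rangle\langle u_0|$. The four settings are the bases

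$$
\phi=cv+\sigma\omega u_0,\qquad b_k=\omega Ge_k-\sigma v/\sqrt m\quad(k=1,\dots,m).
$$

Each is orthonormal, since it is the image of $(v,\omega e_1,\dots,\omega e_m)$ under a rotation in the plane of $v$ and $\omega u_0$. The fail outcome $b_k$ is assigned the direction $\omega e_k$.

*Schedule.—* Choose $0<\nu\le1/2$, $0<h\le1/42$, and an integer $\tau_0$ with

$$
\tau_0\ge C_0M/(\nu h^2). \tag{2}
$$

Put $\tau_j=(1+h)^j\tau_0$, and let $\ell_j$ be the least multiple of $4m$ that is at least $h\tau_j$. The sampling range and learning rate of generation $j$ are

$$
\sigma_j=\sqrt{\frac{M}{\nu\tau_j}},\qquad \eta_j=\frac{h\sqrt M}{\sigma_j\ell_j}\approx\sqrt{\frac{\nu}{\tau_j}}. \tag{3}
$$

**Algorithm 1: Evolution strategy with an explicit policy.** Start, after $\tau_0$ shots, from an estimate $v$ with $\mathbf Ef(v)\le C_0M/\tau_0$, such as the coarse estimate. For $j=0,1,2,\dots$:

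1. Spend one shot on the probe $v$. If it fails, declare a *restart* with probability $2h$.
2. If a restart was declared, replace $v$ by a coarse estimate made from $\ell_j$ new shots.
3. Otherwise, divide $\ell_j$ shots equally among the settings with range $\sigma_j$. Let $\Delta$ be $-\eta_j$ times the sum of the directions of the failed shots. Replace $v$ by $(v+\Delta)/\|v+\Delta\|$.

Step 3 moves the estimate away from the directions that failed. It is a form of the ES gradient step [3,11]. Symmetric probes around the current estimate appear in Refs. [4,6,7], and slightly displaced bases in Ref. [10]. Restarts are a common device in stochastic search. Here their rate is chosen to cancel the nonlinear term in the evolution of the infidelity.

## III. Results

### A. The scaling of infidelity and fail count

**Theorem 1.** *Let $d\ge2$, and let $\Lambda=\ln(T/M)$ exceed a universal constant.*

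*(a) For either readout, two successive runs of Algorithm 1, with $T$ shots in total, achieve both*

$$
\epsilon_T\le\big(1+C\Lambda^{-1/3}\big)\frac MT,\qquad R_T\le\big(4+C\Lambda^{-1/3}\big)M\Lambda .
$$

*(b) Every protocol with binary readout satisfies*

$$
\epsilon_T\ge\frac{m^2}{T+2md},\qquad R_T\ge\big(4-Cm^{-1/6}-C\Lambda^{-1/2}\big)m^2\Lambda .
$$

*The first bound in (b) holds for all $T\ge0$. It also holds for protocols that halt at a random time, with $T$ the expected number of shots.*

With binary readout, the least expected costs of reaching average infidelity $\epsilon$ are therefore

$$
(1+o(1))\frac{(d-1)^2}{\epsilon}\ \text{ shots},\qquad(4+o(1))(d-1)^2\ln\frac1\epsilon\ \text{ fails}, \tag{4}
$$

and one protocol attains both. The first formula holds as $\epsilon\to0$, uniformly in $d$. The second holds as $\epsilon\to0$ and $d\to\infty$, at any relative rate.

To obtain the lower bound on fails in Eq. (4), let a protocol that has halted keep testing its final estimate. Up to time $T=\lceil m^2/\epsilon\rceil$ this adds at most $m^2+1$ expected fails, and Theorem 1(b) applies.

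### B. Performance of the policy

**Theorem 2.** *For either readout and every $T\ge\tau_0$, Algorithm 1 satisfies*

$$
\epsilon_T\le\frac{M}{(1-\nu)T}\Big[1+Ch+C(\tau_0/T)^{1/3}\Big],
$$

$$
R_T-R_{\tau_0}\le(1+Ch)\frac{M}{\nu(1-\nu)}\Big[\ln\frac T{\tau_0}+C\Big].
$$

The proof is in Appendix B. The coefficient of the fail count is smallest at $\nu=1/2$, where $\sigma^2$ matches the infidelity level $2M/T$. A smaller $\nu$ widens the sampling range, which improves the accuracy and causes more fails.

*Proof of Theorem 1(a).* Put $T'=\lceil T/\Lambda\rceil$, so that $T'\ge Me^\Lambda/\Lambda$. Start from a coarse estimate and run Algorithm 1 until time $T'$ with

$$
\nu=1/2,\qquad h=\Lambda^{-1/3},\qquad \tau_0=\lceil2C_0M\Lambda^{2/3}\rceil .
$$

By Theorem 2, this costs at most $4M\Lambda+O(M\Lambda^{2/3})$ expected fails, including the first $\tau_0$ shots. For large $\Lambda$ the expected infidelity is at most $3M/T'$.

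This estimate is a valid start for a second run with $\tau_0=T'$ and $\nu=h=\Lambda^{-1/2}$, since Eq. (2) holds for large $\Lambda$. At time $T$ the expected infidelity is at most $(1+O(\Lambda^{-1/3}))M/T$. The second run adds $O(M\Lambda^{1/2}\ln\Lambda)=O(M\Lambda^{2/3})$ expected fails. ∎

### C. Optimality among all agents

The two-run protocol is optimally accurate only at its final time. If accuracy matters throughout learning, the compromise in Theorem 2 is unavoidable.

**Theorem 3.** *Let $T>m^2$, $\Lambda=\ln(T/m^2)$, and $0\le\nu\le1/2$. Every protocol with binary readout satisfies*

$$
\nu^2R_T+(1-2\nu)\sum_{t=0}^{T-1}\epsilon_t\ \ge\ \big(1-Cm^{-1/6}-C\Lambda^{-1/2}\big)\,m^2\Lambda . \tag{5}
$$

The case $\nu=1/2$ is the second bound of Theorem 1(b). To read the other cases, define the normalized costs

$$
A=\frac{1}{m^2\Lambda}\sum_{t<T}\epsilon_t,\qquad B=\frac{R_T}{m^2\Lambda}.
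$$

For example, a learning curve $\epsilon_t\sim am^2/t$ has $A\to a$. As $d,\Lambda\to\infty$, the least attainable $B$ for a given bound on $A$ is exactly

$$
B=\frac{A^2}{A-1}\quad(1<A\le2),\qquad B=4\quad(A\ge2). \tag{6}
$$

The lower bound is Eq. (5) with $\nu=\min(1-1/A,\,1/2)$. The upper bound is Theorem 2 with the same $\nu$, with $h=\Lambda^{-1/3}$, and with the least $\tau_0$ allowed by Eq. (2). Thus the schedules (3) trace out the whole optimal curve.

The idea behind Theorem 3 is that a probe very close to the current estimate mainly measures the size of the error and says little about its direction. The usual van Trees bound [12] counts this information as fully useful. We project it out along a small, adaptively chosen set of vectors, and control the effect of each projection with a Hardy inequality on the sphere. Appendices C and D carry this out.

### D. Measuring until a fail

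In Refs. [3,5] the circuit is changed only after a fail. Algorithm 1 can follow this rule by prolonging each setting until its next fail and ignoring the extra outcomes. We bound the overhead for binary readout, Haar-random $\psi$, and $d\ge3$.

Steps 1 and 3 use at most $4m+1$ probes per generation, so they incur at most $4m+1$ extra fails. The bound on the fails per generation in Appendix B is at least $2hm^2$.

Prolonging a probe $\phi$ takes at most $\mathbf E[1/f(\phi)]$ extra shots on average. By Eq. (C4) this is $O(\tau_j/m^2)$. A generation therefore needs $O(\tau_j/m)$ extra shots, compared with its length $\ell_j\ge h\tau_j$.

A Haar-random probe in a coarse estimate takes $m/(m-1)$ shots on average to fail. Our bounds already charge one fail to each such probe.

Both cost bounds thus grow by a factor $1+O(1/(hm))$. Replace $h$ by $\max(h,m^{-1/2})$ in the two runs of Section III B. It follows that, as $d\to\infty$ and $\epsilon\to0$, the optimal costs (4) are also attained simultaneously under the until-fail rule.

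### E. Comparison with reinforcement learning and collective measurements

Table I compares the product of shot number and infidelity. Its first row is computed from the averages reported in Ref. [3] at target success count $10^4$, using the better of the two results for two qubits. That row counts successful shots only.

**Table I.** Shot number times infidelity.

| Number of qubits | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| ES with RL, as reported in [3] | $2$ | $7\times10^1$ | $1.3\times10^3$ | $4.8\times10^3$ | $1.2\times10^5$ |
| Theorem 1, binary readout, $T\to\infty$ | 1 | 9 | 49 | 225 | 961 |
| Theorem 1, full readout, $T\to\infty$ | 1 | 3 | 7 | 15 | 31 |

The last two rows are limits. We have not optimized the universal constants, and we do not claim these values at the finite shot budgets of Ref. [3].

With full readout, Theorem 1(a) matches the collective bound $m/(T+d)$ whenever $T/d\to\infty$. Applying that bound to each probe, as in Ref. [6], gives $R_T\ge m\ln(1+T/d)$ for arbitrary measurements. Our fail count is within a factor $4+o(1)$ of this.

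Reference [7] asks whether regret of order $d\log T$ can be combined with sample-optimal accuracy. Binary readout cannot do so, by Ref. [8] or Theorem 1(b). Theorem 1(a) shows that a basis measurement can.

## IV. Discussion & Conclusion

The schedule (3) needs no training and depends on the system size only through $M$. Like the policies learned in Ref. [3], it reduces the sampling range and learning rate as the estimate improves. In large dimension, Theorem 3 shows that no amount of training can improve its leading performance under binary readout. Keeping the bit strings of failed shots, by contrast, saves a factor $2^N-1$.

Our lower bounds apply to any ansatz. Our upper bounds assume noiseless copies and arbitrary probes, which can be prepared with $O(2^N)$ gates [13]. They do not establish convergence of an ES acting on the angles of a fixed hardware-efficient ansatz.

The factor $4$ is proved optimal only as $d\to\infty$. For fixed $d$, summing the infidelity lower bounds over the probes places the optimal coefficient of $M\ln T$ between $1$ and $4$, for either readout. Its exact value in small dimension, and for full readout, remains open.

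## Appendix A: The coarse estimate

The uniform POVM returns a unit vector $x$ with density $d|\langle x|\psi\rangle|^2$ relative to Haar measure. We use Theorem 2 of Ref. [14]: for $\rho=|\psi\rangle\langle\psi|$, the projected least-squares estimate $\hat\rho$ from $n$ such outcomes satisfies

$$
\Pr\big[\|\hat\rho-\rho\|_1\ge y\big]\le e^{2.2d-ny^2/480}\qquad(y>0).
$$

Let $v$ be a top eigenvector of $\hat\rho$, with eigenvalue $\lambda$. Then $\big\||v\rangle\langle v|-\hat\rho\big\|_1=2(1-\lambda)\le\|\rho-\hat\rho\|_1$. Since $\big\||v\rangle\langle v|-\rho\big\|_1=2\sqrt{f(v)}$, the triangle inequality gives $f(v)\le\|\hat\rho-\rho\|_1^2$. Integrating the tail bound yields $\mathbf Ef(v)\le Cd/(n+1)$, which also holds trivially for $n=0$.

With full readout, a Haar-random basis implements the uniform POVM. With binary readout, a Haar-random probe succeeds with probability $1/d$. Given their number $n'$, the successful probes are independent outcomes of the uniform POVM. For $n$ shots, the binomial law gives $\mathbf E[1/(n'+1)]\le d/(n+1)$. Since $d\le2m$, Eq. (1) follows in both cases.

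## Appendix B: Analysis of the policy

**Lemma 1.** *Condition on the estimate $v$ at the start of a generation, write $f=f(v)$, and drop the index $j$. Step 3 has at most $\ell(f+\sigma^2)$ expected fails. Its output $v'$ satisfies*

$$
\mathbf Ef(v')\le F:=f-2hcf(1-f)+h^2f+h\nu(f+\sigma^2).
$$

*Proof.* Choose the phase of $\psi$ so that $\psi=\alpha v+\beta w$, where $\alpha=\sqrt{1-f}$, $\beta=\sqrt f$, and $w\perp v$ is a unit vector. Over the four values of $\omega$, the average of $\omega$ is $0$, and the average of $\omega\,\mathrm{Re}(\omega z)$ is $\bar z/2$.

For binary readout, the probe $cv+\sigma\omega e_k$ fails with probability

$$
1-\alpha^2c^2-\beta^2\sigma^2|\langle w|e_k\rangle|^2-2\alpha\beta c\sigma\,\mathrm{Re}\big(\omega\langle w|e_k\rangle\big).
$$

Its average is at most $1-\alpha^2c^2\le f+\sigma^2$. The expected sum of the fail directions is $-\ell\alpha\beta c\sigma w/m$. Hence $\mathbf E\Delta=h\alpha\beta\,cw$.

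For full readout, the outcome $b_k$ has probability

$$
\beta^2|\langle Gw|e_k\rangle|^2+\frac{\alpha^2\sigma^2}m-\frac{2\alpha\beta\sigma}{\sqrt m}\,\mathrm{Re}\big(\omega\langle Gw|e_k\rangle\big).
$$

Since $cI\le G\le I$, summing over $k$ and averaging over $\omega$ gives at most $f+\sigma^2$. The expected sum of the fail directions is $-\ell\alpha\beta\sigma Gw/\sqrt m$. Hence $\mathbf E\Delta=h\alpha\beta\,Gw$.

In both cases $\mathrm{Re}\langle w|\mathbf E\Delta\rangle\ge hc\alpha\beta$ and $\|\mathbf E\Delta\|^2\le h^2f$. The shots are independent and the directions are unit vectors, so

$$
\mathbf E\|\Delta-\mathbf E\Delta\|^2\le\eta^2\ell(f+\sigma^2)\le h\nu(f+\sigma^2).
$$

Finally, $\Delta\perp v$ implies

$$
\begin{aligned}
f(v')&\le(1+\|\Delta\|^2)f(v')=1+\|\Delta\|^2-|\alpha+\beta\langle w|\Delta\rangle|^2\\
&\le f-2\alpha\beta\,\mathrm{Re}\langle w|\Delta\rangle+\|\Delta\|^2 .
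\end{aligned}
$$

Taking expectations proves the lemma. ∎

*Proof of Theorem 2.* A restart has conditional probability $2hf$. The conditional expected infidelity after the generation is therefore at most

$$
(1-2hf)F+2hf\,C_0M/\ell .
$$

Since $F\ge(1-2h)f$, we have $-2hfF\le-2hf^2+4h^2f$. This cancels the term $2hcf^2$ in $F$. Equation (2) gives $c\ge1-\sigma^2\ge1-h/2$ and $2C_0M/\ell\le h$. Writing $g_j$ for the expected infidelity at the start of generation $j$, we obtain the linear recursion

$$
g_{j+1}\le\big[1-h(2-\nu-7h)\big]g_j+hM/\tau_j .
$$

Put $x_j=g_j\tau_j/M$ and $\kappa=1-\nu-7h\ge1/3$. Then $x_0\le C_0$ and $x_{j+1}\le(1-h\kappa)x_j+h(1+h)$. It follows that

$$
x_j\le\frac{1+h}{\kappa}+C_0e^{-hj/3},\qquad\text{where } e^{-hj}\le\tau_0/\tau_j. \tag{B1}
$$

Equation (2) also gives $4m+1\le h^2\tau_0$, so $h\tau_j\le\ell_j+1\le(1+h)h\tau_j$. Generation $j$ thus starts at a time $t_j\in[\tau_j,(1+h)\tau_j]$. If $t_j\le T<t_{j+1}$, then $\epsilon_T=g_j$ and $\tau_j\ge T/(1+h)^2$. The infidelity bound now follows from Eq. (B1).

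Count every shot of a restart as a fail. The expected number of fails in generation $i$ is at most

$$
g_i+\ell_i(g_i+\sigma_i^2)+2hg_i\ell_i\le(1+2h)(1+h)\,hM\,(x_i+1/\nu).
$$

Sum over $i=0,\dots,j$ using Eq. (B1), $hj\le(1+h)\ln(T/\tau_0)$, and $\sum_ihe^{-hi/3}\le4$. The fail bound follows because $1/(1-\nu)+1/\nu=1/(\nu(1-\nu))$. ∎

## Appendix C: Projected Fisher information

From now on the readout is binary and $\psi$ is uniform on the unit sphere. Given $H_t$, the density of $\psi$ is proportional to the likelihood $\mathcal L_t$, a product of factors $|\langle\phi_i|\psi\rangle|^2$ and $1-|\langle\phi_i|\psi\rangle|^2$. We regard $\mathcal L_t$ as a polynomial on $\mathbb C^d\cong\mathbb R^{2d}$. It is positive almost everywhere on the sphere. The score is $S_t=\nabla\ln\mathcal L_t$.

Let $V$ be a complex subspace determined by $H_t$, with dimension $k\ge2$ and orthogonal projector $P$. Put $r=\|P\psi\|$. Let $\Pi_V$ be the real orthogonal projector onto $\mathcal T_V=\{x\in V:\mathrm{Re}\langle\psi|x\rangle=0\}$. Define

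$$
K(t,V)=\mathbf E\Big[\tfrac14\|\Pi_VS_t\|^2+\frac{(k-1)^2}{r^2}\Big].
$$

In particular, $K(0,\mathbb C^d)=m^2$.

**Lemma 2 (one shot).** *Let $V$ be determined by $H_{t-1}$. Put $q=f(\phi_t)$, $s=\|P\phi_t\|$, and $\xi=|\langle P\phi_t|P\psi\rangle|/(rs)$, with $\xi=0$ if $s=0$. Then $K(t,V)=K(t-1,V)+\mathbf E\iota$, where $0\le\iota\le1$ and*

$$
\iota\le1+\xi+r^2-(1-\xi)\frac{r^2}{q}. \tag{C1}
$$

*Proof.* Put $p=1-q$, so that $\nabla p=2\langle\phi_t|\psi\rangle\phi_t$. Given $\psi$ and $H_{t-1}$, the increment $S_t-S_{t-1}$ equals $\nabla p/p$ with probability $p$ and $-\nabla p/q$ with probability $q$. It has mean zero, and $\Pi_V$ is fixed under this conditioning. The identity therefore holds with

$$
\iota=\frac{\|\Pi_V\nabla p\|^2}{4pq}.
$$

The component of $\nabla p$ tangent to the unit sphere has squared norm $4p-4p^2=4pq$, so $\iota\le1$. By induction, this also shows that all projected scores are square integrable. Since $\mathcal T_V\subset V$, we have $\|\Pi_V\nabla p\|^2\le4ps^2$, so $\iota\le s^2/q$.

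Put $\mu=\sqrt{(1-r^2)(1-s^2)}$. Splitting the overlap along $V$ and $V^\perp$ gives

$$
\sqrt p\le\mu+\xi rs=(1-\xi)\mu+\xi(\mu+rs).
$$

As $\mu+rs\le1$, convexity gives $p\le(1-\xi)\mu^2+\xi$. Equivalently, $q\ge(1-\xi)\big[r^2+(1-r^2)s^2\big]$. Dividing by $q$,

$$
1\ge(1-\xi)\frac{r^2}q+(1-\xi)(1-r^2)\iota\ge(1-\xi)\frac{r^2}q+\iota-\xi-r^2.\qquad∎
$$

**Lemma 3 (one cut).** *Let $V$ and a vector $x$ be determined by $H_t$, with $\dim V\ge3$. Then $V'=V\cap x^\perp$ satisfies $K(t,V')\le K(t,V)$.*

*Proof.* Condition on $H_t$ and on $(I-P)\psi$, which fixes $r$. Expectations in this proof are conditional ones. If $V'=V$ there is nothing to prove. Otherwise let $u\in V$ be a unit vector orthogonal to $V'$, and write

$$
P\psi=r\big(e^{i\vartheta}\cos\chi\,u+\sin\chi\,w\big),\qquad w\in V',\ \|w\|=1 .
$$

Under Haar measure, $\chi\in(0,\pi/2)$ is independent of $\vartheta$ and $w$, with density proportional to $\sin^{2k-3}\chi\cos\chi$. The posterior multiplies the joint density by $\mathcal L_t$. With $D=\partial_\chi\ln\mathcal L_t$, integration by parts gives

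$$
\mathbf E[gD]=-\mathbf E\big[g'+\big((2k-3)\cot\chi-\tan\chi\big)g\big]. \tag{C2}
$$

We use this for $g=\cot\chi$ with $k\ge3$, and later for $g=\sin\chi\cos\chi$ with $k\ge2$. In both cases the boundary terms vanish and all integrals converge, because $\mathcal L_t$ is a polynomial.

Put $\lambda=k-2$. For $g=\cot\chi$, Eq. (C2) reads $\mathbf E[D\cot\chi]=2-2\lambda\mathbf E\cot^2\chi$. Expanding $\mathbf E(D/2+\lambda\cot\chi)^2\ge0$, as in the standard proof of Hardy's inequality, yields

$$
\tfrac14\mathbf ED^2\ge\lambda^2\mathbf E\cot^2\chi-2\lambda\ge(k-2)^2\,\mathbf E\frac1{\sin^2\chi}-(k-1)^2. \tag{C3}
$$

The unit vector $-e^{i\vartheta}\sin\chi\,u+\cos\chi\,w$ lies in $\mathcal T_V$ and is real-orthogonal to $\mathcal T_{V'}\subset\mathcal T_V$. The component of $S_t$ along it is $D/r$. Hence

$$
\|\Pi_VS_t\|^2\ge\|\Pi_{V'}S_t\|^2+D^2/r^2 .
$$

The projection of $\psi$ onto $V'$ has norm $r\sin\chi$. Dividing Eq. (C3) by $r^2$ and removing the conditioning proves the lemma. ∎

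Lemma 2 gives $K(t,\mathbb C^d)\le m^2+t$. One cut then shows that, for $d\ge3$, every unit vector $x$ determined by $H_t$ satisfies

$$
\mathbf E\frac1{f(x)}\le\frac{t+m^2}{(m-1)^2}. \tag{C4}
$$

*Proof of the first bound in Theorem 1(b).* This is a van Trees argument [9,12]. Use the coordinates above with $V=\mathbb C^d$ and $u=v_T$, so that $\sin^2\chi=f(v_T)$. For $g=\sin\chi\cos\chi$, Eq. (C2), averaged over histories, gives $\mathbf E[gD]=-2(m-d\epsilon_T)$.

We have $\mathbf Eg^2\le\epsilon_T$, and $\mathbf ED^2\le4T$ by Lemma 2. The Cauchy–Schwarz inequality gives $(m-d\epsilon_T)^2\le T\epsilon_T$. Hence $m^2\le(T+2md)\epsilon_T$.

If the protocol halts at a random time with finite mean, the score stops changing then. At every time $t$, $\mathbf ED^2$ is at most four times the expected number of shots. Apply the argument at time $t$ and let $t\to\infty$. ∎

## Appendix D: Proof of the trade-off

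Put $Q_t=\mathbf Ef(\phi_t)$ and $W_t=\nu^2Q_t+(1-2\nu)\epsilon_{t-1}$. The left side of Eq. (5) is $\sum_{t=1}^TW_t$.

Let $y_t$ be whichever of $\phi_t$ and $v_{t-1}$ has the smaller expected infidelity, and call that value $\delta_t$. Then $y_t$ is determined by $H_{t-1}$, and $W_t\ge(1-\nu)^2\delta_t\ge\delta_t/4$.

**Lemma 4.** *Let $1/\gamma$ be an integer larger than a universal constant, and let $m\ge\gamma^{-6}$. Let $T_1>T_0\ge m^2$ be integers with $L=\ln(T_1/T_0)\in[\gamma^{-2}/2,\,3\gamma^{-2}]$. Then*

$$
\sum_{T_0<t\le T_1}W_t\ge(1-C\gamma)m^2L .
$$

*Proof.* We may assume that the sum is at most $m^2L$. By averaging, there are times $a\in(T_0,(1+\gamma^{-3})T_0]$ and $b\in(T_1/2,T_1]$ with

$$
\delta_a\le12\gamma m^2/T_0\le12\gamma,\qquad\delta_b\le8m^2L/T_1. \tag{D1}
$$

For small $\gamma$ both intervals lie in $(T_0,T_1]$ and $a<b$.

*Choice of subspaces.* Put $V_{a-1}=y_a^\perp$ and $n=\lceil\gamma m\rceil$. For $t=a,\dots,b-1$, let $\tilde\xi_t$ be the quantity $\xi$ of Lemma 2 for $\phi_t$ and $V_{t-1}$. If $\mathbf E[\tilde\xi_t\mid H_{t-1}]>\gamma$ and fewer than $n$ cuts have been made at times $a,\dots,t-1$, make the cut $V_t=V_{t-1}\cap\phi_t^\perp$. Otherwise put $V_t=V_{t-1}$. In either case $V_t$ is determined by $H_{t-1}$. These subspaces belong to the analysis and do not alter the protocol.

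Let $r_t,\xi_t,\iota_t$ refer to $V_t$. Put

$$
K_t=K(t,V_t),\qquad m_1=m-n-2\ge(1-2\gamma)m\ge m/2,\qquad Z_t=K_{t-1}/m_1^2 .
$$

Lemmas 2 and 3 give

$$
K_t\le K_{t-1}+\mathbf E\iota_t,\qquad K_t\le m^2+t,\qquad\mathbf Er_t^{-2}\le Z_t. \tag{D2}
$$

The projection of $\psi$ onto $V_{t-1}\cap y_t^\perp$ has squared norm at most $f(y_t)$. Lemma 3 and Jensen's inequality therefore give

$$
\delta_tZ_t\ge1\qquad(a\le t\le b). \tag{D3}
$$

*Few cuts are needed.* A cut at time $t$ multiplies $r^2$ by $1-\tilde\xi_t^2$. Given $H_{t-1}$, it lowers $\ln r^2$ on average by at least $\mathbf E[\tilde\xi_t^2\mid H_{t-1}]\ge\gamma^2$. By Jensen's inequality and Eqs. (D1) and (D2),

$$
\gamma^2\,\mathbf E[\text{number of cuts}]\le\mathbf E\ln\frac{r_{a-1}^2}{r_{b-1}^2}\le\ln\frac{2T_1\delta_a}{m_1^2}\le L+\ln(96\gamma)\le L .
$$

By Markov's inequality, all $n$ cuts are used with probability at most $L/(\gamma^3m)\le3\gamma$. While cuts remain available, either $\xi_t=0$ or $\mathbf E[\xi_t\mid H_{t-1}]\le\gamma$. Hence, for $a\le t<b$,

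$$
\mathbf E\xi_t\le4\gamma,\qquad\mathbf Er_t^2\le\delta_a\le12\gamma. \tag{D4}
$$

*Growth in one shot.* Put $X_t=\mathbf E\big[(1-\xi_t)r_t^2/f(\phi_t)\big]$. Hölder's inequality with three factors gives

$$
1-4\gamma\le\mathbf E(1-\xi_t)^{1/3}\le\big(X_t\,Q_t\,\mathbf Er_t^{-2}\big)^{1/3}\le(X_tQ_tZ_t)^{1/3}.
$$

By the arithmetic–geometric mean inequality,

$$
X_t+\nu^2Q_tZ_t\ge2\nu(1-4\gamma)^{3/2}\ge2\nu-6\gamma .
$$

Insert this and Eq. (D4) into Eq. (C1), and then use Eq. (D3):

$$
\begin{aligned}
\mathbf E\iota_t&\le1-2\nu+22\gamma+\nu^2Q_tZ_t\\
&\le Z_t\big[(1-2\nu+22\gamma)\delta_t+\nu^2Q_t\big]\le(1+88\gamma)Z_tW_t .
\end{aligned}
$$

By Eq. (D2), it follows that

$$
\ln\frac{K_t}{K_{t-1}}\le(1+88\gamma)\frac{W_t}{m_1^2}. \tag{D5}
$$

*Total growth.* Equation (D2) gives $K_{a-1}\le m^2+a\le2\gamma^{-3}T_0$. Equations (D1) and (D3) give $K_{b-1}\ge m_1^2/\delta_b\ge T_1/(32L)$. For small $\gamma$,

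$$
\ln\frac{K_{b-1}}{K_{a-1}}\ge L-\ln(64L\gamma^{-3})\ge(1-\gamma)L .
$$

Summing Eq. (D5) over $a\le t<b$ proves the lemma. ∎

*Proof of Theorem 3.* If $\min(m^{1/6},\Lambda^{1/2})$ is below a universal constant, the right side of Eq. (5) is negative for large enough $C$, and there is nothing to prove. Otherwise put $1/\gamma=\lfloor\min(m^{1/6},\Lambda^{1/2})\rfloor$ and $J=\lfloor\gamma^2\Lambda\rfloor\ge1$. Then $\Lambda/J\in[\gamma^{-2},2\gamma^{-2}]$.

Divide $(m^2,T]$ at the integers $\lceil m^2e^{i\Lambda/J}\rceil$ for $i=0,\dots,J$. Rounding changes the logarithmic length of a block by at most $\ln2$, so Lemma 4 applies to every block. These lengths add up to $\Lambda$, and all $W_t$ are nonnegative. Therefore $\sum_{t\le T}W_t\ge(1-C\gamma)m^2\Lambda$, which gives Eq. (5). ∎
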